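\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\TSP}{\emph{TSP}}
\newcommand{\TSPLP}{\ensuremath{\text{\TSP}^{\text{LP}}}}
\newcommand{\alphaTSP}{\ensuremath{\alpha\text{\TSP}}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Pa}{{\mathcal P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{case}{Case}

\title{A 4/3 Bound for the Travelling Salesman Problem on a Family\\ Containing the Half-Triangle and the Cycle Cut Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The integrality gap of the subtour relaxation of the metric travelling salesman problem is conjectured to be $\frac43$. This value is known to be correct for two incomparable families of half-integer solutions: the half-triangle solutions (Boyd and Carr) and the cycle cut solutions (Jin, Klein and Williamson). The latter authors asked for a single family with gap $\frac43$ that captures both. We give such a family, in which triangle structures and cycle cuts may be nested inside one another to any depth. The proof first writes $\frac43x^*$ as a convex combination of 2-edge connected subgraphs, none of which contains a whole cut from a hierarchy of minimum cuts. It then converts this combination into tours at no extra cost. The second step is valid for every half-integer solution that has such a combination.
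\end{abstract}

\noindent\textbf{Key words.} travelling salesman problem, integrality gap, half-integer solution, convex combination.

\section{Introduction}

In the metric \emph{travelling salesman problem} (\TSP{}) we are given a complete graph $K_n=(V,E)$, $n\ge3$, with non-negative costs $c$ that obey the triangle inequality, and we seek a cheapest Hamilton cycle. It is equivalent to seek a cheapest \emph{tour}, that is, a connected spanning multi-subgraph with all degrees even, because a tour can be shortcut to a Hamilton cycle. Writing $\delta(S)$ for the set of edges with exactly one end in $S$, the \emph{subtour relaxation} \TSPLP{} is
\begin{equation}\label{lp}
\begin{aligned}
\text{Minimize}\quad & cx\\
\text{Subject to}\quad & x(\delta(v))=2 &&\text{for all } v\in V,\\
& x(\delta(S))\ge 2 &&\text{for all } \emptyset\ne S\subsetneq V,\\
& x_e\ge0 &&\text{for all } e\in E.
\end{aligned}
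\end{equation}
Its \emph{integrality gap} \alphaTSP{} is the supremum of $\text{OPT}(\TSP)/\text{OPT}(\TSPLP)$ over all metric costs. Wolsey \cite{wolsey} proved $\alphaTSP\le\frac32$, and Karlin, Klein and Oveis Gharan \cite{kko22} lowered this by a very small constant. The best lower bound is $\frac43$, and it is expected to be the truth.

\begin{conjecture}[see \cite{goemans}]\label{conj}
$\alphaTSP=\frac43$.
\end{conjecture}

A feasible solution $x^*$ of (\ref{lp}) is \emph{half-integer} if its entries lie in $\{0,\frac12,1\}$. Schalekamp, Williamson and van Zuylen \cite{swz} conjectured that the worst case occurs at such solutions. For them, the ratio has been lowered from $\frac32$ to $1.49776$ \cite{kko20,gupta,taziki}, and Boyd and Seb\H{o} \cite{boydsebo} obtained $\frac{10}7$ when the edges of value $\frac12$ form disjoint 4-cycles.

Given a half-integer $x^*$, let $G$ be the multigraph on $V$ with $2x^*_e$ copies of each edge $e$. It is 4-regular and 4-edge connected, and from now on $\delta$ refers to $G$. A set $S$ is \emph{tight} if $|\delta(S)|=4$. A \emph{split} of a tight set is a partition of it into two tight sets. A tight set with at least two vertices and no split is a \emph{degree set}. The ratio $\frac43$ has been established for the following two families.
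\begin{itemize}
\item The \emph{half-triangle solutions}, whose edges of value $\frac12$ form vertex-disjoint triangles. This is due to Boyd and Carr \cite{boydcarr}.
\item The \emph{cycle cut solutions}, which have no degree set. This is due to Jin, Klein and Williamson \cite{jkw}.
\end{itemize}
Neither family contains the other, and the two proofs are quite different. This led to the following problem, which is the third open question of \cite{jkw}.

\begin{question}[\cite{jkw}]\label{question}
Is there a single class of half-integer solutions with integrality gap $\frac43$ that captures both the cycle cut solutions and the half-triangle solutions?
\end{question}

We answer it with a class that allows degree sets, as long as each one looks like a half-triangle solution. The \emph{parts} of a degree set $S$ are its maximal tight proper subsets, together with $V\setminus S$. They partition $V$ (Lemma \ref{parts}), and shrinking each of them to a vertex gives a 4-regular graph $G_S$.

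\begin{definition}\label{class}
A half-integer solution is a \emph{triangle cut solution} if, for every degree set $S$, the edges of $G_S$ can be partitioned into triangles so that every part $T$ with $|T|\ge2$ satisfies the following two conditions.
\begin{enumerate}
\item[(a)] $T$ has a split.
\item[(b)] For every split $\{T_1,T_2\}$ of $T$, the two edges of $\delta(T)\cap\delta(T_1)$ lie in the same triangle of the partition.
\end{enumerate}
\end{definition}

For a cycle cut solution there is nothing to check, and Lemma \ref{contains} shows that half-triangle solutions also qualify. The class is larger than the union of the two families. For instance, it contains the all-$\frac12$ vector on the line graph of any 3-edge connected simple cubic graph. Moreover, the definition puts no limit on how splits and degree sets are nested.

Our main result is that for every triangle cut solution $x^*$ and every $c\ge0$ there is a tour of cost at most $\frac43cx^*$. This settles Question \ref{question} and proves Conjecture \ref{conj} for all costs optimized in this class. We do not settle Conjecture \ref{conj} for arbitrary half-integer solutions, although Theorem \ref{tours} gives a sufficient condition for it that concerns only 2-edge connected subgraphs.

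The key idea comes from the work of Boyd and Legault \cite{bl} on the 2-edge connected subgraph problem. They shrink triangles to obtain a cubic graph, find a uniform convex combination there, and expand the triangles using fixed patterns. They also glue convex combinations across a small cut by matching the patterns on its two sides. We use this method to build a convex combination of 2-edge connected subgraphs of $G$ in which every edge occurs $\frac23$ of the time. Carr and Ravi \cite{carr} showed that such a combination always exists. The additional property we need, and which gluing supplies, is that no subgraph contains all four edges of certain minimum cuts.

Several other ingredients are borrowed. The hierarchy of tight sets follows \cite{kko20}, the top-down treatment of splits follows \cite{jkw}, and perfect matchings of the shrunken cubic graph were used in \cite{boydcarr}. Passing from a 2-edge connected subgraph to a tour through the all-$\frac23$ vector goes back to Monma, Munson and Pulleyblank \cite{mmp}. The saving at vertices of degree three in Lemma \ref{components} is a form of the removable pairs of M\"omke and Svensson \cite{ms}. We apply it separately at each cost threshold, which is what lets it handle arbitrary costs.

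\section{Main Result}

We describe convex combinations as random subgraphs, so the \emph{occurrence} of an edge is the probability that it is present. Subgraphs are spanning, and are identified with their edge sets. A subgraph is \emph{even} if all its degrees are even. The \emph{pattern} of a subgraph at a vertex or a set $S$ is its intersection with $\delta(S)$. Loops created by shrinking are deleted. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $A$ and $A'$ are tight and $A\cap A'$, $A\setminus A'$, $A'\setminus A$ and $V\setminus(A\cup A')$ are all non-empty, then $A\cup A'$ and $A\setminus A'$ are tight (see \cite{jkw}).
\item[(F2)] Every 2-edge connected multigraph has a random even subgraph in which each edge has occurrence exactly $\frac23$. Indeed, $y\in[0,1]^E$ is a convex combination of even subgraphs if and only if $\sum_{e\in F}(1-y_e)+y(D\setminus F)\ge1$ for every cut $D$ and every $F\subseteq D$ of odd size \cite{seymour,barahona}. The all-$\frac23$ vector satisfies this when every cut has at least two edges.
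\item[(F3)] The vertices of a connected multigraph with no cut vertex can be ordered so that each vertex except the first has an earlier neighbour, and each vertex except the last has a later neighbour \cite{lec}.
\end{enumerate}
In (F2), a vertex of degree three has degree $0$ or $2$ in the even subgraph, with mean $2$. Its degree there is therefore always $2$.

The proof has two steps. After describing the tight sets, we construct the convex combination of 2-edge connected subgraphs (Theorem \ref{glue}). We then turn it into a tour (Theorem \ref{tours}).

\begin{lemma}\label{parts}
Let $x^*$ be half-integer and let $S$ be a tight set.
\begin{enumerate}
\item[(i)] If $\{A,A'\}$ is a split of $S$, then exactly two edges join $A$ to $A'$, and each of $A$, $A'$ meets exactly two edges of $\delta(S)$.
\item[(ii)] If $S$ is a degree set, then its parts partition $V$, the graph $G_S$ is simple, and every cut of $G_S$ with at least two vertices on each shore has at least six edges.
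\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from $|\delta(A)|=|\delta(A')|=|\delta(S)|=4$.

For (ii), note that single vertices are tight, so the maximal tight proper subsets of $S$ cover $S$. Suppose that two of them, $A$ and $A'$, intersect. By (F1) and maximality, $A\cup A'=S$, and then $\{A',A\setminus A'\}$ is a split of $S$, a contradiction. So the parts partition $V$. At least three of them lie in $S$, since $S$ has no split.

Consider a cut of $G_S$ with at least two vertices on each shore. One shore corresponds to a proper subset of $S$ containing at least two parts, and by maximality this subset is not tight. All cuts of $G$ are even, so the cut has at least six edges. Finally, two parallel edges of $G_S$ would give a cut of at most four edges around their two ends, which we have just excluded.
\end{proof}

\begin{lemma}\label{contains}
Every half-triangle solution is a triangle cut solution.
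\end{lemma}

\begin{proof}
Let $S$ be a degree set. Since $G_S$ is simple, it contains no copy of an edge of value $1$. For the same reason, each triangle of edges of value $\frac12$ either lies within one part or has its vertices in three different parts. The triangles of the second kind thus partition the edges of $G_S$.

A part $T$ has degree four in $G_S$, so it meets exactly two of these triangles, in distinct vertices $v_1$ and $v_2$. The cut $\delta(T)$ consists of the two triangle edges at $v_1$ and the two at $v_2$. The other two edges at $v_1$ stay inside $T$, so $T\setminus\{v_1\}$ is tight, and (a) holds. In any split $\{T_1,T_2\}$ of $T$, the set $T_1$ meets exactly two edges of $\delta(T)$. It therefore contains exactly one of $v_1$, $v_2$, and (b) holds.
\end{proof}

For any half-integer solution we build a \emph{hierarchy} $\Hi$ of tight sets as follows. Fix a vertex $r$ and start with $V\setminus\{r\}$. If a member $S$ has a split, choose one and make its two sets the \emph{children} of $S$. If $S$ is a degree set, its children are the parts inside $S$. Continue until single vertices are reached.

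For $S\in\Hi$ with $|S|\ge2$, let $G_S$ be obtained by shrinking $V\setminus S$ and each child of $S$. For a degree set this agrees with the earlier notation. Let $E_S$ be the set of edges joining two different children of $S$. The sets $E_S$, together with $\delta(r)$, partition the edges of $G$.

\begin{definition}
$P(G,\Hi)$ is the statement that $G$ has a random 2-edge connected subgraph $B$ in which every edge has occurrence $\frac23$, and for which $|B\cap\delta(S)|\le3$ always holds for all $S\in\Hi$.
\end{definition}

Gluing requires control of the patterns. A \emph{pairing} of a set of four edges divides it into two halves of size two. A random subset of the four edges is \emph{balanced} for a pairing if
\begin{itemize}
\item each of the four subsets of size three has probability $\frac16$;
\item every other possible value consists of one edge from each half; and
\item each edge has occurrence $\frac23$.
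\end{itemize}
The subsets of size three contribute $\frac12$ to the occurrence of each edge. Given the first two conditions, the third therefore says that the subsets of size two containing a given edge have total probability $\frac16$.

\begin{lemma}\label{triangles}
Let $K$ be a simple 4-regular 4-edge connected graph whose edges are partitioned into triangles. Pair the edges at each vertex according to the two triangles containing it. Then $K$ has a random 2-edge connected subgraph whose pattern at every vertex is balanced.
\end{lemma}

\begin{proof}
Let $Q$ be the cubic graph with one vertex for each triangle of the partition, and one edge for each vertex $g$ of $K$, joining the two triangles that contain $g$. The graph $Q$ is connected. If $g$ were a bridge of $Q$, the two edges at $g$ in one of its triangles would form a cut of $K$. So $Q$ is 2-edge connected and, being cubic, has no cut vertex.

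By (F2), $Q$ has a random 2-factor in which each edge has occurrence $\frac23$. Direct each of its cycles in one of the two ways, uniformly and independently. Each triangle $\Delta$ is now left by exactly one directed edge of $Q$, which is a vertex of $\Delta$. Delete from $\Delta$ the edge opposite this vertex, and let $B$ be what remains of $K$.

Every triangle retains a path through its three vertices, so $B$ is connected. Let $gg'$ be an edge of $B$ in the triangle $\Delta$. The other triangles containing $g$ and $g'$ are joined by a path in $Q-\Delta$, so $B$ connects $g$ to $g'$ without using an edge of $\Delta$. Hence $B$ has no bridge.

An edge of $\Delta$ is deleted exactly when the opposite vertex is in the 2-factor and is directed away from $\Delta$. This has probability $\frac23\cdot\frac12$, so every edge has occurrence $\frac23$.

Now fix a vertex $g$ of $K$. If $g$ is not in the 2-factor, each of its two triangles loses an edge at $g$, and the pattern has one edge from each half. Otherwise $g$ is directed from a triangle $\Delta$ to a triangle $\Delta'$. Then $\Delta$ keeps both of its edges at $g$, while $\Delta'$ loses the edge $gf$, where $f$ is the vertex of $\Delta'$ that is not in the 2-factor. So, for a given edge $gf$, the pattern at $g$ is the complement of $\{gf\}$ exactly when $f$ is not in the 2-factor and $g$ is directed into the triangle containing $gf$. This has probability $\frac13\cdot\frac12=\frac16$.
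\end{proof}

\begin{theorem}\label{glue}
$P(G,\Hi)$ holds for every triangle cut solution and every hierarchy $\Hi$.
\end{theorem}

\begin{proof}
For each $S\in\Hi$ we define a pairing of $\delta(S)$, and say which distributions of the pattern at $S$ are \emph{acceptable}.
\begin{itemize}
\item If $S$ is a single vertex, take any pairing. Every distribution that is balanced for some pairing is acceptable.
\item If $S$ has a split, pair the edges of $\delta(S)$ according to the child that they meet. Every distribution that is balanced for this pairing is acceptable.
\item If $S$ is a degree set, fix a partition of $G_S$ into triangles as in Definition \ref{class}, and pair the edges of $\delta(S)$ by triangles. Fix also a random subgraph $B_S$ of $G_S$ given by Lemma \ref{triangles}. The only acceptable distribution is that of $B_S\cap\delta(S)$.
\end{itemize}
We claim that if $|S|\ge2$, then every acceptable distribution at $S$ extends to a random 2-edge connected subgraph of $G_S$ whose pattern at each child is acceptable. Every edge of $G_S$ is incident with a child, so it then has occurrence $\frac23$.

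\setcounter{case}{0}
\begin{case}
$S$ is a degree set.
\end{case}
Take $B_S$. Its pattern at each child $T$ is balanced for the pairing by triangles. This is acceptable if $T$ is a single vertex. Otherwise $T$ has a split by Definition \ref{class}(a), and its pairing is the pairing by triangles by Definition \ref{class}(b). So the pattern is again acceptable.

\begin{case}
$S$ has a split, with children $A$ and $A'$.
\end{case}
Let $a_1,a_2$ be the edges of $\delta(S)$ at $A$, let $a_1',a_2'$ be those at $A'$, and let $g_1,g_2$ be the edges joining $A$ to $A'$.

We first choose an acceptable distribution $\mu$ at $A$ that gives probability zero to both $\{a_1,a_2\}$ and $\{g_1,g_2\}$.
\begin{itemize}
\item If $A$ is a single vertex, or its pairing is $\{a_1,a_2\},\{g_1,g_2\}$, take an acceptable distribution that is balanced for this pairing.
\item The previous item covers every degree set $A$. Indeed, $\{A',V\setminus S\}$ is a split of the part $V\setminus A$, so $g_1$ and $g_2$ lie in one triangle of $G_A$ by Definition \ref{class}(b).
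\item Otherwise $A$ has a split, and its pairing is $\{a_1,g_k\},\{a_2,g_l\}$ with $\{k,l\}=\{1,2\}$. Give probability $\frac16$ to each of $\{a_1,g_l\}$, $\{a_2,g_k\}$ and the four subsets of size three. This is balanced, and so acceptable.
\end{itemize}
Put $p_{ij}=6\mu(\{a_i,g_j\})$. Since $\mu$ is balanced, every row and every column of $(p_{ij})$ sums to $1$. Define $\mu'$ and $(p'_{ij})$ in the same way for $A'$.

Now draw the pattern $Z$ at $S$, and extend it by the following rules.
\begin{enumerate}
\item If $Z=\{a_i,a'_j\}$, add both $g_1$ and $g_2$.
\item If $Z=\{a_i,a_1',a_2'\}$, add one edge, choosing $g_j$ with probability $p_{ij}$.
\item If $Z=\{a_1,a_2,a_i'\}$, add one edge, choosing $g_j$ with probability $p'_{ij}$.
\end{enumerate}
Each outcome contains a cycle through the three vertices of $G_S$, and so is 2-edge connected. The pattern at $A$ is $\{a_i,g_1,g_2\}$ with probability $\frac16$, by rule 1. It is $\{a_i,g_j\}$ with probability $\frac16p_{ij}$, by rule 2. It is $\{a_1,a_2,g_j\}$ with probability $\frac16(p'_{1j}+p'_{2j})=\frac16$, by rule 3. So its distribution is $\mu$, and symmetrically the distribution at $A'$ is $\mu'$. This proves the claim.

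\medskip
We now glue from the top of $\Hi$ downwards. Start with $V\setminus\{r\}$ shrunk to one vertex, and draw an acceptable pattern. This gives a 2-edge connected graph on two vertices. In general we have a random 2-edge connected subgraph $B_1$ of a graph in which some disjoint members of $\Hi$ are shrunk, and the pattern at each of these is acceptable. Choose one of them, $S$, with $|S|\ge2$. Let $B_2$ be the extension given by the claim, drawn conditionally on having the same pattern at $S$ as $B_1$. The two patterns have the same distribution, so this conditioning does not change the distribution of $B_2$. Replace the shrunken vertex $S$ by its children, and take $B_1\cup B_2$.

We check that $B_1\cup B_2$ is 2-edge connected. Every component of $B_2$ inside $S$ needs at least two edges of the pattern, and the pattern has at most three edges. So $B_2$ is connected inside $S$, and likewise $B_1$ is connected outside $S$. Hence $B_1\cup B_2$ is connected. A bridge of it would remain a bridge after contracting a connected side that does not contain it. It would thus be a bridge of $B_1$ or of $B_2$, which is impossible.

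The patterns at the children of $S$ are acceptable, and all earlier patterns are unchanged. When only single vertices remain, we have the subgraph $B$ required by $P(G,\Hi)$.
\end{proof}

We turn to the second step, which does not use Definition \ref{class}. Write $k(C)$ for the number of components of a subgraph $C$, counting isolated vertices. For a vertex $v$ of a multigraph $H$, put
\[
\varphi_H(v)=\begin{cases}\frac16&\text{if $v$ has degree three in $H$,}\\[2pt] \frac13&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{components}
Let $H$ be a loopless 2-edge connected multigraph with at least two vertices. Let $C$ be any random even subgraph of $H$ in which every edge has occurrence $\frac23$. Then
\[
\Ex[k(C)]\le\frac23+\sum_{v\in V(H)}\varphi_H(v).
\]
\end{lemma}

\begin{proof}
We use induction on the number of vertices.

\setcounter{case}{0}
\begin{case}
$H$ has no cut vertex.
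\end{case}
Order the vertices $v_1,\dots,v_m$ as in (F3). Let $\ell_i$ be the probability that $C$ contains no edge from $v_i$ to an earlier vertex, and let $r_i$ be the corresponding probability for later vertices. Each component of $C$ has a first vertex and a last vertex, so
\begin{equation}\label{twoorders}
\Ex[k(C)]\le1+\sum_{i>1}\ell_i\qquad\text{and}\qquad \Ex[k(C)]\le1+\sum_{i<m}r_i .
\end{equation}
Every term in these sums is at most $\frac13$, because it concerns a non-empty set of edges. If $v_i$ has degree three, then $C$ omits exactly one edge at $v_i$, so a term concerning two or more of its edges is zero. Therefore
\[
\ell_i+r_i\le2\varphi_H(v_i)\ \ (1<i<m),\qquad r_1\le2\varphi_H(v_1)-\tfrac13,\qquad \ell_m\le2\varphi_H(v_m)-\tfrac13 .
\]
Averaging the two inequalities in (\ref{twoorders}) gives the result.

\begin{case}
$H$ has a cut vertex $v$.
\end{case}
Write $H$ as the union of two smaller 2-edge connected graphs $H_1$ and $H_2$ that share only $v$. The restriction $C_j$ of $C$ to $H_j$ has even degree at every vertex other than $v$, and hence at $v$ too. Also $k(C)=k(C_1)+k(C_2)-1$. The degree of $v$ in $H$ is at least four, so $\varphi_{H_1}(v)+\varphi_{H_2}(v)\le\varphi_H(v)+\frac13$. By induction,
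\[
\Ex[k(C)]\le\frac23+\frac23-1+\frac13+\sum_{u\in V(H)}\varphi_H(u),
\]
as required.
\end{proof}

\begin{theorem}\label{tours}
Let $x^*$ be any half-integer solution, and suppose that $P(G,\Hi)$ holds for some hierarchy $\Hi$. Then for every $c\ge0$ there is a tour of cost at most $\frac43cx^*$.
\end{theorem}

\begin{proof}
Draw $B$ as in $P(G,\Hi)$. Given $B$, draw an even subgraph $C$ of $B$ as in (F2). Each edge of $G$ has occurrence $\frac49$ in $C$. For $S\in\Hi$, the size of $B\cap\delta(S)$ is $2$ or $3$ and has mean $\frac83$. Hence
\begin{equation}\label{thirds}
\Pr\big[\,|B\cap\delta(S)|=2\,\big]=\tfrac13\qquad\text{and}\qquad\Pr\big[\,|B\cap\delta(S)|=3\,\big]=\tfrac23 .
\end{equation}

Fix $S\in\Hi$ with $|S|\ge2$. Let $\Pa$ be a partition of $S$ into classes, each a union of children, and let $m(\Pa)$ be the number of edges of $G$ joining different classes. Let $\kappa(\Pa)$ be the number of components of the graph whose vertices are the classes and whose edges are those of $C\cap E_S$. We claim that
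\begin{equation}\label{partition}
\Ex[\kappa(\Pa)]-1\le\tfrac19\,m(\Pa).
\end{equation}
This is clear if there is only one class, so suppose that there are at least two.

Condition on $B$. Shrink each class to a vertex, and shrink $V\setminus S$ to a vertex $s$. Then $B$ becomes a 2-edge connected multigraph $H$, and $C$ becomes an even subgraph $C'$ of $H$ with occurrences $\frac23$. Moreover $\kappa(\Pa)=k(C'-s)$.

The degree of $s$ in $C'$ is $0$ or $2$. If it is $2$, then the two edges at $s$ lie on a cycle of $C'$, and deleting $s$ does not change the number of components. If it is $0$, deleting $s$ removes one component. The latter happens with probability $\frac13$ when $s$ has degree two in $H$, and never when $s$ has degree three. In both cases this probability equals $2\varphi_H(s)-\frac13$. Lemma \ref{components} now gives
\begin{equation}\label{conditional}
\Ex[\kappa(\Pa)\mid B]-1\le\sum_{X\in\Pa}\varphi_H(X)-\varphi_H(s).
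\end{equation}

Next we average over $B$. By (\ref{thirds}), $\Ex[\varphi_H(s)]=\frac13\cdot\frac13+\frac23\cdot\frac16=\frac4{18}$. In the same way, $\Ex[\varphi_H(X)]=\frac4{18}=\frac1{18}|\delta(X)|$ when the class $X$ is a single child. If $X$ contains two or more children, then $S$ has at least three children and so is a degree set. Lemma \ref{parts}(ii) then gives $|\delta(X)|\ge6$, and so $\varphi_H(X)\le\frac13\le\frac1{18}|\delta(X)|$. Since $\sum_{X\in\Pa}|\delta(X)|=2m(\Pa)+4$, inequality (\ref{conditional}) yields (\ref{partition}).

A tight set induces a connected subgraph of $G$, so $E_S$ connects the children of $S$. Let $F_S\subseteq E_S$ be a cheapest set such that $(C\cap E_S)\cup F_S$ connects them. For $t\ge0$, let $\Pa_t$ be the partition of $S$ into the components formed on the children by the edges of $E_S$ of cost at most $t$. This partition does not depend on $B$ or $C$. By Kruskal's algorithm, $F_S$ has exactly $\kappa(\Pa_t)-1$ edges of cost greater than $t$. Also, every edge joining two classes of $\Pa_t$ has cost greater than $t$. Using (\ref{partition}),
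\[
\Ex[c(F_S)]=\int_0^\infty\big(\Ex[\kappa(\Pa_t)]-1\big)\,dt\le\frac19\int_0^\infty\big|\{e\in E_S:c_e>t\}\big|\,dt=\frac19\,c(E_S).
\]

It remains to attach $r$. If $r$ is isolated in $C$, let $F_r$ consist of one edge of $\delta(r)$, and otherwise let $F_r$ be empty. By (\ref{thirds}) applied to $V\setminus\{r\}$, the vertex $r$ is isolated with probability $\frac13\cdot\frac13$. So $\Ex[c(F_r)]\le\frac19c(\delta(r))$.

Let $F$ be the union of $F_r$ and all the sets $F_S$, and add two copies of each edge of $F$ to $C$. All degrees remain even. By induction up the hierarchy, every member of $\Hi$ induces a connected subgraph of the result, and $r$ is not isolated. We therefore have a tour. The sets $E_S$ and $\delta(r)$ partition $E(G)$, and $c(E(G))=2cx^*$, so its expected cost is at most
\[
\frac49\,c(E(G))+2\cdot\frac19\,c(E(G))=\frac23\,c(E(G))=\frac43\,cx^* .
\]
Some outcome costs no more than this.
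\end{proof}

By Theorems \ref{glue} and \ref{tours}, for every triangle cut solution $x^*$ and every $c\ge0$ some tour costs at most $\frac43cx^*$. Equivalently, by the separation theorem, $\frac43x^*$ dominates a convex combination of tours. If $c$ is metric and is optimized at $x^*$, shortcutting this tour gives
\[
\text{OPT}(\TSP)\le\tfrac43\,cx^*=\tfrac43\,\text{OPT}(\TSPLP).
\]
The classical instances with ratio tending to $\frac43$ consist of two triangles joined by three long paths, and they are optimized at half-triangle solutions (see \cite{boydcarr,jkw}). Together with Lemma \ref{contains}, this gives our answer to Question \ref{question}.

\begin{corollary}
The triangle cut solutions include all cycle cut solutions and all half-triangle solutions. Over the metric costs optimized at triangle cut solutions, the integrality gap of \TSPLP{} is exactly $\frac43$.
\end{corollary}

\end{document}
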